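# Two Negative Eigenvalues Suffice: CLS-Completeness of KKT Points for Banded, Almost Convex Quadratic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fearnley, Goldberg, Hollender and Savani proved that finding a KKT point of a smooth function on $[0,1]^2$, given by a circuit, is complete for CLS = PPAD ∩ PLS. Later work replaced the circuit by an explicit quadratic polynomial, but gave up any bound on the number of nonconvex directions. We obtain both restrictions together. Finding a KKT point of a quadratic over $[0,1]^N$ is CLS-complete even if the Hessian has at most two negative eigenvalues, its bandwidth is constant, and all coefficients are integers bounded by a constant. With at most one negative eigenvalue the problem is solvable in polynomial time. Over polytopes, the single objective $x_3-x_1^2-x_2^2$ is already hard: finding a KKT point is CLS-complete, and finding a local minimizer is PLS-complete.

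## 1. Introduction

### Previous results

Karush–Kuhn–Tucker (KKT) points are the points at which projected gradient descent stops. Fearnley, Goldberg, Hollender and Savani [1] proved that finding an approximate KKT point on $[0,1]^2$ is complete for PPAD ∩ PLS, and deduced that this class equals CLS. Their objective is given by an arithmetic circuit. CLS-completeness has since been proved for the following explicit objectives:

- degree-5 polynomials over the unit box (Babichenko and Rubinstein [2]);
- quadratics over the unit box (Fearnley, Goldberg, Hollender and Savani [3]) and over the simplex (Ghosh and Hollender [4]);
- quadratics without square terms over the unit box (Anagnostides, Panageas and Yan [5]);
- quadratics over the unit box with polynomially bounded integer coefficients (Deligkas, Fasoulakis and Ioannidis [6]).

None of these theorems bounds the number of negative eigenvalues, the rank, or the treewidth of the Hessian. Hardness under such restrictions is known for *global* minimization, which is NP-hard with one negative eigenvalue [7, 8], and over the box at treewidth two [9]. Finding a local minimizer of a general quadratic over a polytope is also NP-hard [10]. These results do not imply hardness of finding KKT points.

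### New results

**Theorem 1.** There is an absolute constant $C_0$ such that finding a KKT point of
$$\min\{x^\top Qx+c^\top x : x\in[0,1]^N\}$$
is CLS-complete even when all of the following hold:

1. the symmetric matrix $Q$ has at most two negative eigenvalues;
2. $Q_{ij}=0$ whenever $|i-j|>C_0$;
3. all entries of $Q$ and $c$ are integers of absolute value at most $C_0$.

This strengthens the main theorems of [3] and [6]. By condition 2, the interaction graph has bounded degree and bounded pathwidth.

In [1] the domain is fixed and the objective varies. One can instead fix the objective.

**Theorem 2.** Consider minimizing $x_3-x_1^2-x_2^2$ over a given polytope $\{x:Ax\le d\}$.

- (a) Finding a KKT point is CLS-complete.
- (b) Finding a local minimizer is PLS-complete.

Both statements hold even if the entries of $A$ and $d$ are integers of absolute value at most $C_0$, and the nonzero entries of each row of $A$ lie in $C_0$ consecutive columns.

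The number two is optimal unless CLS = FP. The matching algorithm is elementary and may be folklore.

**Theorem 3.** If the Hessian of a quadratic has at most one negative eigenvalue, an exact KKT point over any polytope can be found in polynomial time.

Part (a) of the following corollary is the two-dimensional theorem of [1] with the circuit removed. Its objective is the optimal value of an explicit *convex* quadratic program.

**Corollary 4.** Write $y=(x_1,x_2)$ and $z=x_3$. The following problems are CLS-complete.

- (a) Given $\varepsilon>0$ in binary and a polytope $P$ on which $y\in[0,1]^2$, find an $\varepsilon$-KKT point over $[0,1]^2$ of
$$E_P(v)=\min_{x\in P}\big(z+|y|^2-4\,y\cdot v+2|v|^2\big).$$
This function has a 4-Lipschitz gradient.
- (b) Given a polytope $P$, find a KKT point of the bilinear function $z+z'-2\,y\cdot y'$ over $P\times P$.
- (c) Find a symmetric Nash equilibrium of a common-payoff bimatrix game $(M,M)$, where $M$ is symmetric and has at most two positive eigenvalues.

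Part (c) strengthens [4].

Two further restrictions cannot be added to Theorem 1 unless CLS = FP. Quadratics of constant rank can be minimized over a box in polynomial time [11]. So can banded quadratics without square terms, by dynamic programming over $\{0,1\}^N$. In particular, Theorem 1 and the result of [5] are incomparable.

### Method and credits

We reduce from the theorem of [1]. Given a piecewise linear function $F$ on the square, described by a circuit, we build a small linear program whose value function approximates the convex envelope of $|y|^2+\delta F(y)$. Here $\delta$ is exponentially small. The approximation error can then be made far smaller than $\delta^2$ without changing $\delta$. Strict convexity of $|y|^2$ forces the linear program to evaluate the circuit correctly. Subtracting $|y|^2$ costs two negative eigenvalues and exposes $F$.

Several ingredients are known:

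- Approximation by repeated folding is due to Ben-Tal and Nemirovski [12]. Its sawtooth form for the parabola appears in Yarotsky [13].
- We use the McCormick inequalities for products [14], the standard linear encoding of Boolean gates, and Balas's formulation for a union of polytopes [15].
- Assembling a function from affine patches resembles the mesa construction of [3].
- Halving chains are used to remove large coefficients in [6].
- Mehta [16] encodes two-dimensional fixed-point problems by parametric linear programs to obtain PPAD-hard games of constant rank.

The main new tool is the representation theorem, Theorem 8.

## 2. Preliminaries

Let $D=[0,1]^2$ and let $|\cdot|$ be the Euclidean norm. Input data are rational, and polytopes are nonempty and bounded. Put
$$\psi(y,z)=z-|y|^2\qquad(y\in\mathbb R^2,\ z\in\mathbb R).$$

A point $x$ of $P=\{x:Ax\le d\}$ is an *$\varepsilon$-KKT point* of $g$ if $|\nabla g(x)+A^\top\mu|\le\varepsilon$ for some $\mu\ge0$ supported on the constraints tight at $x$. It is *$\eta$-stationary* if
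$$\nabla g(x)\cdot(x'-x)\ge-\eta\qquad\text{for all }x'\in P.$$
For $\varepsilon=\eta=0$ the two notions coincide and define KKT points.

**Fact A** ([1, Theorems 4.1, 5.1 and 6.1]). Finding an $\varepsilon$-KKT point over a polytope, for $f$ and $\nabla f$ given by well-behaved arithmetic circuits with Lipschitz constant $L$, is in CLS. Here $\varepsilon$ and $L$ are in binary, and such circuits can be evaluated in polynomial time. The problem is CLS-hard on $D$, even under the promise that $\nabla f$ is the gradient of $f$ and that both are $L$-Lipschitz.

**Fact B** (Hoffman's bound; see [17, Theorem 10.5]). Given a rational matrix $A$, one can compute in polynomial time a number $H\ge1$ with the following property. For every $d$ such that $Ax\le d$ is feasible, any point violating each inequality by at most $\tau$ is within $\ell_\infty$-distance $H\tau$ of a solution.

The following rounding argument is standard; compare [3].

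**Lemma 5.** Given a quadratic $g$ and a polytope $P$, one can compute in polynomial time an $\varepsilon_0>0$ such that any $\varepsilon_0$-KKT point can be converted in polynomial time to an exact KKT point.

*Proof.* Let $I$ be the set of constraints tight at the given point. Minimize $\|\nabla g(x)+A^\top\mu\|_\infty$ over the points $x\in P$ at which $I$ is tight and the vectors $\mu\ge0$ supported on $I$. This is a linear program whose encoding length is polynomial in that of $(g,P)$, uniformly in $I$. Its optimum is therefore either zero or larger than a suitable $\varepsilon_0=2^{-\mathrm{poly}}$. The given point shows that it is at most $\varepsilon_0$, so it is zero. ∎

By Fact A and Lemma 5, finding an exact KKT point of a quadratic over a polytope is in CLS. Lemma 5 also extends our hardness results for exact KKT points to $\varepsilon$-KKT points with $\varepsilon$ in binary.

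## 3. Computing with narrow linear systems

Throughout, $O(1)$ denotes an absolute constant. A system of linear equations and inequalities is *narrow* if its variables are partitioned into a sequence of layers such that:

- each layer has $O(1)$ variables;
- each constraint involves at most two consecutive layers;
- each variable occurs in $O(1)$ constraints;
- all coefficients and right-hand sides are integers of magnitude $O(1)$;
- every variable is constrained to $[-R,R]$, where $R=O(1)$.

We describe such systems as programs. A step introduces $O(1)$ variables, imposes $O(1)$ constraints on the variables currently *live*, and discards some live variables. Discarded variables remain in the system but are never mentioned again. If only $O(1)$ variables are live at any time, we obtain a narrow system by giving each step its own copy of the live variables and equating consecutive copies.

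Programs may multiply a variable $x$, or the constant $1$, by a dyadic constant of magnitude $O(1)$ with polynomially many bits. For the fractional part $0.a_1\dots a_k$, use Horner's rule:
$$u\leftarrow0,\qquad u\leftarrow(u+a_jx)/2\quad(j=k,\dots,1).\tag{1}$$
Each assignment introduces a new variable, of magnitude at most $|x|$.

All solutions that we exhibit have entries of magnitude $O(1)$. We take $R$ large enough to contain them.

### 3.1 Folds

For a dyadic constant $w\in[0,1]$, the gadget $\mathrm{Fold}_w(s,q;b;s',q')$ has auxiliary variables $p,m$ and the constraints
$$s=p-m,\qquad s'+1=2(p+m),\qquad 4q=q'+2s'+1,$$
$$0\le b\le1,\qquad wb\le p\le b,\qquad w(1-b)\le m\le 1-b.$$
The variable $q$ stands for $s^2$, and $b$ records the sign of $s$. The equations give $q=(p+m)^2+(q'-s'^2)/4$. Hence
$$q-s^2=\frac{q'-s'^2}{4}+4pm\ \ge\ \frac{q'-s'^2}{4}+4w^2\,b(1-b).\tag{2}$$
If $b\in\{0,1\}$, then $p=0$ or $m=0$, and the gadget is equivalent to
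$$s=(2b-1)\frac{s'+1}{2},\qquad q-s^2=\frac{q'-s'^2}{4},\qquad w\le\frac{s'+1}{2}\le1.\tag{3}$$

A *chain of length $k$* consists of the gadgets $\mathrm{Fold}_w(s_{j-1},q_{j-1};b_j;s_j,q_j)$ for $j=1,\dots,k$.

Encode binary words by
$$\sigma(\text{empty word})=0,\qquad \sigma(b\beta)=(2b-1)\frac{\sigma(\beta)+1}{2}.$$
By induction, $\sigma$ maps $\{0,1\}^k$ bijectively onto $\{(2r+1)2^{-k}-1:0\le r<2^k\}$.

**Lemma 6.** A chain of length $k$ has the following properties.

1. Every solution satisfies
$$q_0-s_0^2\ge4^{-k}\Big(q_k-s_k^2+w^2\sum_j b_j(1-b_j)\Big).$$
2. If $b_1\dots b_k$ is a binary word $\beta$, then $q_0-s_0^2=4^{-k}(q_k-s_k^2)$ and $s_0=\sigma(\beta)\pm2^{-k}s_k$. The sign depends only on $\beta$.
3. If $w\le2^{-k-1}$, then any $\beta\in\{0,1\}^k$, $s_k\in[-\frac12,\frac12]$ and $q_k\in[0,1]$ extend to a solution with entries of magnitude $O(1)$.

*Proof.* Parts 1 and 2 follow by iterating (2) and (3). For part 3, define the variables backwards using the equations in (3). By induction, $|s_j|\le1-2^{-(k-j)-1}$. Thus $2^{-k-1}\le(s_j+1)/2\le1$ for $j\ge1$, as (3) requires. ∎

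### 3.2 A memory made of two numbers

The constraints
$$0\le u\le b,\qquad b+x-1\le u\le x\tag{4}$$
have the unique solution $u=bx$ when $b\in\{0,1\}$ and $x\in[0,1]$.

**Lemma 7.** For every Boolean circuit there is a program, constructible in polynomial time and with $O(1)$ live variables, that receives the inputs one at a time. Afterwards it can retrieve the values of any prescribed polynomially long sequence of wires, one at a time. Whenever the inputs are Boolean, the program is feasible, and every solution retrieves the correct values.

*Proof.* Assume that the circuit uses NAND gates and has $k_0$ wires. Put $w=2^{-k_0-1}$. A pair $(s,q)$ *stores* a word $\beta$ if it equals $(\sigma(\beta),\sigma(\beta)^2)$. We keep one live pair as memory, initially $(0,0)$. The length of the stored word at each step is known in advance.

To *write* a bit $b$ to a memory $(s',q')$ storing $\beta$, impose $\mathrm{Fold}_w(s,q;b;s',q')$. By (3), this is feasible and forces $(s,q)$ to store $b\beta$.

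To *read* from a memory storing a word $\beta$ of length $k$, impose a chain of length $k$ from the memory pair to $(s_k,q_k)=(0,0)$. It is feasible by Lemma 6(2) and (3). In any solution, Lemma 6(1) gives $\sum_j b_j(1-b_j)\le0$, so all $b_j$ are Boolean. Lemma 6(2) and injectivity of $\sigma$ then give $b_1\dots b_k=\beta$. While traversing the chain, keep the memory pair and the one desired bit live.

Write the inputs as they arrive. For each gate, read its two inputs, compute their NAND using (4), and write the result. Retrievals are further reads. Correctness follows by induction along the program. ∎

The lemma makes no claim about fractional inputs. Fact B will deal with them.

## 4. The representation theorem

Let $n\ge1$ and $h=2^{-n-1}$. A *grid function* is a map $V:h\mathbb Z^2\cap D\to[-\frac14,\frac14]$ whose values at horizontally or vertically adjacent points differ by at most $h/4$. It is given by a Boolean circuit that outputs dyadic values in binary.

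Cut each grid cell $S$ along the diagonal whose endpoints have the larger sum of values, breaking ties in a fixed way. Let $\ell_S^1,\ell_S^2$ be the affine functions interpolating $V$ on the two triangles. Let $F:D\to[-\frac14,\frac14]$ be the resulting continuous piecewise linear function. The choice of diagonal gives
$$F=\min(\ell_S^1,\ell_S^2)\quad\text{on }S.\tag{5}$$
Each partial derivative of $\ell_S^j$ is a difference quotient of $V$ along a side of $S$, so it has magnitude at most $\frac14$. Consequently, all three coefficients of $\ell_S^j$ are dyadic numbers in $(-1,1)$, and $|F(y)-F(y')|\le\|y-y'\|_\infty$.

**Theorem 8.** Given a grid function $V$, one can compute in polynomial time a power of two $\delta\le h^2/8$ with the following property. For every $\eta\in(0,1)$, one can construct a narrow system, in time polynomial in the size of $V$ and $\log(1/\eta)$, whose last layer contains variables $y_1,y_2,z$. The projection $K\subseteq D\times\mathbb R$ of its solution set onto $(y,z)$ satisfies:

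- (a) for every $y\in D$ there is $(y,z)\in K$ with $z\le|y|^2+\delta F(y)+\eta$;
- (b) every point of $K$ is a convex combination of points $(y,z)\in K$ with $z\ge|y|^2+\delta F(y)$.

*Proof.* We build one system for each of the eight types $(\nu_1,\nu_2,j)\in\{0,1\}^2\times\{1,2\}$, and then take a convex hull.

Fix a type and put $c_i=1-(1-2\nu_i)h$. For $\beta^i\in\{0,1\}^n$, let
$$I_i(\beta^i)=\{(s+c_i)/2:\ |s-\sigma(\beta^i)|\le h\}.$$
If $\sigma(\beta^i)=(2r+1)2^{-n}-1$, this interval is $[(2r+\nu_i)h,(2r+\nu_i+1)h]$. Thus, as $\beta=(\beta^1,\beta^2)$ varies, $S(\beta)=I_1(\beta^1)\times I_2(\beta^2)$ ranges over exactly the cells of parity $(\nu_1,\nu_2)$.

The program for this type has four stages.

1. For $i=1,2$, impose a chain of length $n$ with $w=h$, variables $s^i_r,q^i_r,b^i_r$, and the constraint $|s^i_n|\le\frac12$. At its start, set
$$y_i=\frac{s_0^i+c_i}{2},\qquad Y_i=\frac{q^i_0+2c_is_0^i+c_i^2}{4},$$
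and require $0\le y_i\le1$. Keep $y_i,Y_i,s_n^i,q_n^i$ live. As each $b^i_r$ appears, pass it to the program of Lemma 7 for the circuit of stage 2.

2. Evaluate a circuit that maps $\beta$ to the three coefficients of $\ell^j_{S(\beta)}$, each written as a difference of two binary numbers in $[0,1)$. Retrieve their bits one at a time. Use (4) and (1) to multiply the coefficients by $1,y_1,y_2$ respectively, and call the sum $t$.

3. For $i=1,2$, impose a chain with $w=0$ and length $k\ge1$, where $4^{-k}\le\eta$. It starts at $(s_n^i,q_n^i)$ and ends at a pair $(s,q)$ constrained by $|s|\le1$ and $q=1$.

4. Set $z=Y_1+Y_2+\delta t$.

Only $O(1)$ variables are ever live. Note that
$$Y_i-y_i^2=\big(q_0^i-(s_0^i)^2\big)/4.\tag{6}$$

Let $\Gamma$ be the system formed by stages 1 and 2, and let $b$ be the vector of the $2n$ variables $b_r^i$. Lemmas 6 and 7, together with (5), give two properties.

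- **(Γ1)** If a solution has $b=\beta\in\{0,1\}^{2n}$, then $y\in S(\beta)$ and $t=\ell^j_{S(\beta)}(y)\ge F(y)$.
- **(Γ2)** For every $\beta$ and every $y\in S(\beta)$ there is a solution with $b=\beta$ and this $y$. The values $s_n^i$ are determined by $\beta$ and $y$, while $q_n^i\in[0,1]$ may be prescribed freely.

*Choice of $\delta$.* The matrix of the system "$\Gamma$ and $b=\beta$" does not depend on $\beta$, $\delta$ or $\eta$. Let $H$ be a constant from Fact B for this matrix, valid for all eight types. Let $\delta$ be the largest power of two with
$$\delta\le h^4/(4H).$$

*Upper bound.* Let $y\in S(\beta)$, and take $s_n^i$ from (Γ2). In stage 3, iterate $s\mapsto2|s|-1$, let each bit record the sign, and define the $q$-values backwards by (3). This satisfies stage 3 and gives $0\le q_n^i-(s_n^i)^2\le4^{-k}$. In particular, $q^i_n\in[0,1]$.

Complete the solution by (Γ2). Lemma 6(2) and (6) give $Y_i-y_i^2\le\eta/2$. Hence this solution satisfies
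$$z\le|y|^2+\delta\,\ell^j_{S(\beta)}(y)+\eta.\tag{7}$$

*Lower bound.* Take any solution. Round $b$ to a nearest Boolean vector $\beta$, and put $\tau=\|b-\beta\|_\infty\le\frac12$.

Lemma 6(1), applied to stage 3, gives $q_n^i\ge(s_n^i)^2$. Applying it to stage 1 and using (6), we obtain
$$Y_1+Y_2-|y|^2\ \ge\ 4^{-n-1}h^2\sum_{i,r}b_r^i(1-b_r^i)\ \ge\ h^4\tau/2.$$

The system "$\Gamma$ and $b=\beta$" is feasible by (Γ2), and our solution violates it by at most $\tau$. By Fact B it has a solution, with values $y',t'$, within $\ell_\infty$-distance $H\tau$. By (Γ1),
$$t\ge t'-H\tau\ge F(y')-H\tau\ge F(y)-2H\tau.$$
Therefore every solution satisfies
$$z\ge|y|^2+\delta F(y)+(h^4/2-2H\delta)\tau\ge|y|^2+\delta F(y).\tag{8}$$

*The convex hull.* Write the eight systems, including their variable bounds, as $A_rx^r\le d_r$ for $r=1,\dots,8$. Each is nonempty and bounded. Impose
$$A_rx^r\le\lambda_rd_r,\qquad\lambda_r\ge0,\qquad\sum_r\lambda_r=1,\qquad(y,z)=\sum_r(y^r,z^r).$$
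If $\lambda_r>0$, then $x^r/\lambda_r$ solves the $r$th system. If $\lambda_r=0$, the bounds force $x^r=0$. So $K$ is the convex hull of the eight projections.

The combined system is narrow: run the eight programs in succession, keeping the current $\lambda_r$ and the partial sums live. Finally, (a) follows from (5) and (7), and (b) follows from (8). ∎

Stationarity of $\psi$ depends only on the projection $K$. The next lemma translates it into a statement about $F$.

**Lemma 9.** Let $K$ be as in Theorem 8, and let $(v,\bar z)\in K$ be $\eta$-stationary for $\psi$. Write $(v,\bar z)=\sum_r\lambda_r(y^r,z^r)$ as in (b), and put
$$G(y)=|y-v|^2+\delta F(y).$$
Then $\sum_r\lambda_rG(y^r)\le\min_DG+2\eta$.

*Proof.* The affine function
$$\Lambda_v(y,z)=z-2\,v\cdot y+|v|^2$$
has gradient $\nabla\psi(v,\bar z)$. Hence $\Lambda_v(v,\bar z)\le\min_K\Lambda_v+\eta$. By (a), $\min_K\Lambda_v\le\min_DG+\eta$. By (b), $G(y^r)\le\Lambda_v(y^r,z^r)$ for every $r$. Average the last inequality and combine the three. ∎

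## 5. KKT points of the fixed objective

**Proposition 10.** Given a narrow system and $\eta>0$ in binary, it is CLS-hard to find an $\eta$-stationary point of $\psi$ on its solution set. This holds even when $y,z$ lie in the last layer and every solution has $y\in D$.

*Proof.* Take a hard instance from Fact A. Replace $f$ by $(f-f(0))/(8L)$ and scale the tolerance accordingly. Now $f(0)=0$, and $f$ and $\nabla f$ are $\frac18$-Lipschitz. It suffices to find a $3\varepsilon$-KKT point for a given $\varepsilon\in(0,1]$.

Choose the largest $h=2^{-n-1}\le\varepsilon/16$. Let $V$ be $f$ on the grid, rounded down to a multiple of $h^2$. Then $|V|\le\sqrt2/8+h^2\le\frac14$, and adjacent values differ by at most $h/8+h^2\le h/4$. Since $f$ can be evaluated in polynomial time, a Boolean circuit for $V$ can be built in polynomial time.

Obtain $\delta$ from Theorem 8. Put
$$a=\delta\varepsilon/4,\qquad\eta=a^2/4,$$
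and construct the narrow system. Let $(v,\bar z)$ be $\eta$-stationary. We claim that, for $i=1,2$,
$$v_i\ge h\ \Rightarrow\ \partial_if(v)\le\varepsilon,\qquad\quad v_i\le1-h\ \Rightarrow\ \partial_if(v)\ge-\varepsilon.\tag{9}$$

Suppose that $v_1\ge h$ and $\partial_1f(v)>\varepsilon$. The other three cases are symmetric. With $G$ as in Lemma 9, we show that
$$G(y)-\min_DG\ \ge\ a^2+2a(y_1-v_1)\qquad\text{for all }y\in D.\tag{10}$$

*Case $|y-v|>h/2$.* Since $|F|\le\frac14$ and $h^2\ge8\delta$,
$$G(y)-G(v)\ge h^2/4-\delta/2\ge3\delta/2\ge3a\ge a^2+2a(y_1-v_1).$$

*Case $|y-v|\le h/2$.* Put $y'=y-(a,0)$. Since $a\le h/2$ and $v_1\ge h$, the segment $[y',y]$ lies in $D$, within distance $h$ of $v$.

Every slope of $F$ along this segment is a horizontal difference quotient of $V$ on a cell that meets the segment. By the mean value theorem, such a quotient is within $h$ of $\partial_1f(\xi)$ for some $\xi$ with $|\xi-v|\le3h$. It is therefore at least $\varepsilon-2h\ge\varepsilon/2$. Thus
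$$G(y)-G(y')\ge2a(y_1-v_1)-a^2+\delta a\varepsilon/2=a^2+2a(y_1-v_1).$$

This proves (10). Average (10) over the points $y^r$ of Lemma 9, whose mean is $v$. The linear term vanishes, and we get $2\eta\ge a^2$. This contradiction proves (9).

Obtain $\hat v$ from $v$ by replacing coordinates below $h$ by $0$ and coordinates above $1-h$ by $1$. This changes the gradient by at most $\varepsilon$. By (9), $\hat v_i>0$ implies $\partial_if(\hat v)\le2\varepsilon$, and $\hat v_i<1$ implies $\partial_if(\hat v)\ge-2\varepsilon$. Since $2\sqrt2\le3$, the point $\hat v$ is a $3\varepsilon$-KKT point of $f$. ∎

**Proof of Theorem 2(a).** Every KKT point is $\eta$-stationary. List the layers in reverse order, beginning with $y_1,y_2,z$. Narrowness then gives the stated restrictions on $A$ and $d$. Membership was shown in Section 2. ∎

## 6. The unit box

We first move equality constraints into a convex penalty.

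**Lemma 11.** Let $B$ be a polytope, let $P=\{x\in B:Ax=d\}$ be nonempty, let $g$ be a quadratic, and let $\eta>0$. One can compute in polynomial time a $\gamma_0>0$ with the following property. For $0<\gamma\le\gamma_0$, any KKT point of $|Ax-d|^2+\gamma g(x)$ over $B$ yields, in polynomial time, an $\eta$-stationary point of $g$ on $P$.

*Proof.* Compute $C\ge1$ that bounds the $\ell_\infty$-diameter of $B$, the norm $\|\nabla g\|_1$ on $B$, and the Lipschitz constant of $\nabla g$ from $\ell_\infty$ to $\ell_1$. Let $H$ be the constant of Fact B for the system defining $P$.

Let $x^*$ be a KKT point. The convex function $|Ax-d|^2+\gamma\nabla g(x^*)\cdot x$ has the same gradient at $x^*$ as the penalized objective. Hence $x^*$ minimizes it over $B$. For every $x\in P$, it follows that
$$0\le|Ax^*-d|^2\le\gamma\,\nabla g(x^*)\cdot(x-x^*)\le\gamma C^2.$$
By Fact B there is $\hat x\in P$ with $\|\hat x-x^*\|_\infty\le\rho:=HC\sqrt\gamma$. Such a point can be found by linear programming. For every $x\in P$,
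$$\nabla g(\hat x)\cdot(x-\hat x)\ \ge\ \nabla g(x^*)\cdot(x-x^*)-C\rho-C^2\rho\ \ge\ -2HC^3\sqrt\gamma.$$
Take $\gamma_0=(\eta/(2HC^3))^2$. ∎

It remains to realize the small weight $\gamma$ with bounded integers, without adding negative eigenvalues.

**Proof of Theorem 1.** Take an instance from Proposition 10. Add bounded slack variables to write its solution set as $P=\{x\in B:Ax=d\}$. Here $B$ is a box with integer endpoints in $[-R,R]$, for a possibly larger integer constant $R\ge2$. The system remains narrow, and its projection onto $(y,z)$ is unchanged.

Let $\gamma_0$ be given by Lemma 11 for $g=\psi$. Choose the least $T\ge1$ with $\gamma:=12\cdot4^{-T}\le\gamma_0$. Append $T$ layers of new variables $u_{1,j},u_{2,j},\zeta_j\in[-R,R]$, for $j=1,\dots,T$. Write $u_{i,0}=y_i$ and $\zeta_0=z$. Let $\omega_1=3$ and $\omega_j=4$ for $j\ge2$, and define
$$\Psi=|Ax-d|^2+\sum_{j=1}^T(4\zeta_j-\zeta_{j-1})^2+12\zeta_T+\sum_{i=1}^2\Big(\sum_{j=1}^T\omega_j(2u_{i,j}-u_{i,j-1})^2-6u_{i,T}^2\Big).$$

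Apart from the two terms $-6u_{i,T}^2$, this polynomial is convex. Its Hessian therefore has at most two negative eigenvalues. By narrowness, its bandwidth is $O(1)$ and its coefficients are integers of magnitude $O(1)$. Substituting $l+(l'-l)\xi$ for each variable with range $[l,l']$ turns the domain into a unit box. This preserves the three properties and the KKT points.

We now fix $x\in B$ and minimize $\Psi$ over the new variables, ignoring their bounds for the moment.

*The $\zeta$-chain.* Put $r_j=4\zeta_j-\zeta_{j-1}$. Then
$$\zeta_T=4^{-T}z+\sum_j4^{j-T-1}r_j.$$
The function $\sum_j r_j^2+12\zeta_T$ is strictly convex in $r$. Its minimum is attained at $r_j=-6\cdot4^{j-T-1}$ and equals $\gamma z$ plus a constant. Since $|r_j|\le\frac32$, induction gives $|\zeta_j|\le R$ at the minimizer.

*A $u$-chain.* Drop the index $i$ from $u$. Put $r_j=2u_j-u_{j-1}$ and $\alpha_j=2^{j-T-1}$. Then
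$$u_T=2^{-T}y_i+\sum_j\alpha_jr_j,\qquad\sum_j\frac{\alpha_j^2}{\omega_j}=\frac{4^{-T}}3+\frac{1-4^{1-T}}{12}=\frac1{12}.$$
Cauchy–Schwarz gives $6(\sum_j\alpha_jr_j)^2\le\frac12\sum_j\omega_jr_j^2$. Hence $\sum_j\omega_jr_j^2-6u_T^2$ is strictly convex in $r$.

Its minimizer satisfies $r_j=6\alpha_ju_T/\omega_j$, and so $u_T=2^{1-T}y_i$. The minimum value is $3u_T^2-6u_T^2=-\gamma y_i^2$. Moreover, $|r_j|\le|u_T|\le R$, so induction gives $|u_j|\le R$.

Thus $\Psi$ is strictly convex in the new variables, and their unconstrained minimizer lies within their bounds. At any KKT point of $\Psi$, they must equal this minimizer, and the partial derivatives with respect to them vanish. The minimizer is an affine function of $x$. By the chain rule, $x$ is a KKT point over $B$ of
$$\min_{u,\zeta}\Psi=|Ax-d|^2+\gamma\,\psi(y,z)+\text{constant}.$$
Lemma 11 and Proposition 10 now give CLS-hardness. Membership was shown in Section 2. ∎

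## 7. One negative eigenvalue

**Proof of Theorem 3.** Convex quadratic programs can be solved exactly in polynomial time [18]. So assume that the Hessian of $g$ has exactly one negative eigenvalue. Symmetric Gaussian elimination gives, in polynomial time, a rational decomposition
$$g(x)=g_0(x)-\kappa(a\cdot x)^2$$
with $g_0$ convex and $\kappa>0$.

For rational $t$, compute a minimizer $x(t)$ of $g_0(x)-2\kappa t\,a\cdot x$ over $P$, and put $\varphi(t)=a\cdot x(t)$. Adding the two inequalities that compare $x(t)$ and $x(t')$ gives $(t'-t)(\varphi(t')-\varphi(t))\ge0$. So $\varphi$ is nondecreasing.

Start with $t_0=\min_Pa\cdot x$ and $t_1=\max_Pa\cdot x$. Then $\varphi(t_0)\ge t_0$ and $\varphi(t_1)\le t_1$. Bisect the interval while preserving these two inequalities. By monotonicity,
$$t_0\le\varphi(t_0)\le\varphi(t_1)\le t_1.$$
At $x(t_0)$, the gradients of $g$ and of the convex objective differ by $2\kappa(\varphi(t_0)-t_0)a$. Hence $x(t_0)$ is a $2\kappa|a|(t_1-t_0)$-KKT point of $g$. After polynomially many bisections, Lemma 5 gives an exact KKT point. ∎

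## 8. Local minimizers

**Proof of Theorem 2(b).** Let $K$ be the projection of $P$ onto $(y,z)$, and let $x\in P$ project to $(v,\bar z)$. We have $\psi(y,z)=\Lambda_v(y,z)-|y-v|^2$. It follows that

> $x$ is a local minimizer if and only if $(v,\bar z)$ is the unique minimizer of $\Lambda_v$ on $K$.

Indeed, if another point of $K$ has no larger value of $\Lambda_v$, then $\psi$ strictly decreases along the segment towards it. This segment lifts to a segment in $P$ starting at $x$. Conversely, an affine function on a polytope grows at least linearly with the distance from a unique minimizer, which locally dominates $|y-v|^2$.

*Membership.* Perform local search on the vertices of $P$. At a vertex $x$, minimize $\Lambda_v$ over $P$. On the optimal face, find four vertices that minimize and maximize $y_1$ and $y_2$. If $x$ is not a local minimizer, one of these has smaller $\psi$. Vertices and their values have polynomial bit length, so the problem is in PLS.

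*A hard grid function.* We reduce from the PLS-complete problem ITER (see [1]). Its input is a circuit $C$ mapping $\{0,\dots,2^n-1\}$ to itself, with $C(u)\ge u$ and $C(0)>0$. Call $u$ *active* if $u<2^n$ and $C(u)>u$. The goal is to find an active $u$ with $C(u)$ inactive.

Following the labyrinth idea of [1], define a subset of $\{0,\dots,2^{n+1}\}^2$ by
$$W=\{(i,j): i\text{ active},\ j\le i\}\ \cup\ \{(i,j): j\text{ and }C(j)\text{ active},\ j\le i\le C(j)\}.$$
Put $U(i,j)=-(i+2j)$ on $W$, and $U(i,j)=i+2j$ elsewhere.

A point outside $W$ is not the origin, and it has a left or lower neighbour of smaller value. A point of $W$ has an upper or right neighbour in $W$, and hence of smaller value, unless it is $(u,u)$ with $u$ a solution of ITER. So it suffices to find a grid point with no smaller neighbour.

Let $h=2^{-n-1}$, $\kappa=h^2/32$ and $V(ih,jh)=\kappa U(i,j)$. Since $|U|\le3/h$, this is a grid function. The four corners of any cell have distinct values of $|U|$, so their $V$-values differ pairwise by at least $\kappa$. Obtain $\delta$ from Theorem 8, put $\alpha=\delta\kappa/16$, and construct the system with $\eta=\alpha^4$.

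*Decoding.* By the characterization above, a local minimizer projects to a vertex $(v,\bar z)$ of $K$. The convex combination in Lemma 9 is therefore trivial, and
$$\delta\big(F(v)-F(y)\big)\le|y-v|^2+2\alpha^4\qquad\text{for all }y\in D.\tag{11}$$

Take a triangle containing $v$, and let $p$ be its corner of least value. Applying (11) to $y=v+\alpha^2(p-v)$ gives $\delta(F(v)-F(p))\le3\alpha^2$. The other two corners are higher by at least $\kappa$, and the triangle has diameter at most $1$. Hence
$$|v-p|\le\frac{F(v)-F(p)}{\kappa}\le\frac{3\alpha^2}{\delta\kappa}\le\alpha.$$

Suppose that $p$ has a grid neighbour $p'$ of smaller value. The point $y=p+\alpha(p'-p)$ satisfies $F(y)\le F(p)-\alpha\kappa\le F(v)-\alpha\kappa$ and $|y-v|\le2\alpha$. Then (11) gives $16\alpha^2\le4\alpha^2+2\alpha^4$, which is false. So $p$ has no smaller neighbour and yields a solution of ITER. ∎

## 9. Proof of Corollary 4

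**(a)** The objective defining $E_P(v)$ is convex in $x$ and strictly convex in $y$. All its minimizers therefore have the same $y=y(v)$. They are characterized by
$$(z'-z)+(2y-4v)\cdot(y'-y)\ge0\qquad\text{for all }(y',z')\in K,\tag{12}$$
where $K$ is the projection of $P$. By Danskin's theorem, $\nabla E_P(v)=4(v-y(v))$.

Adding (12) for two values of $v$ gives $|\Delta y|^2\le2\,\Delta v\cdot\Delta y$, where $\Delta$ denotes the difference between the two. Thus $|\Delta v-\Delta y|\le|\Delta v|$, and the gradient is 4-Lipschitz.

A KKT point $(y,z)$ of $\psi$ satisfies (12) with $v=y$, so $\nabla E_P(y)=0$. This proves membership in CLS.

For hardness, take an instance from Proposition 10 and put $\varepsilon=\eta/2$. Let $v$ be an $\varepsilon$-KKT point of $E_P$. Since $y(v)\in D$,
$$\nabla E_P(v)\cdot(y(v)-v)\ge-\varepsilon|y(v)-v|.$$
Hence $4|v-y(v)|\le\varepsilon$. Compute a minimizer defining $E_P(v)$. By (12), it satisfies, for all $(y',z')\in K$,
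$$(z'-z)-2y\cdot(y'-y)\ge4(v-y)\cdot(y'-y)\ge-\sqrt2\,\varepsilon\ge-\eta.$$
So it is $\eta$-stationary for $\psi$.

**(b)** We use the classical doubling of a concave quadratic, due to Konno [19]. At a KKT point, $(y,z)$ minimizes $\Lambda_{y'}$ on $K$ and $(y',z')$ minimizes $\Lambda_y$ on $K$. Testing each point against the other and adding gives $-2|y-y'|^2\ge0$. Thus $y=y'$, and $(y,z)$ is a KKT point of $\psi$. Hardness follows from Theorem 2(a), and membership from Section 2.

**(c)** The symmetric equilibria are exactly the KKT points of $-\pi^\top M\pi$ over the probability simplex $\Sigma$. This gives membership.

For hardness, write an instance from Proposition 10 in the equality form of Section 6, and rescale the box to $\xi\in[0,1]^N$. Put $\pi=(\xi,\mathbf 1-\xi)/N$, and homogenize constants using $\mathbf 1\cdot\pi=1$. This identifies $P$ affinely with a set $\{\pi\in\Sigma:A'\pi=0\}$, and $y_1,y_2,z$ become linear forms in $\pi$.

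Choose an integer $k$ with $R^2/k^2\le\eta/2$, and define the quadratic form
$$g(\pi)=\Big(k\,\mathbf 1\cdot\pi+\frac z{2k}\Big)^2-|y|^2.$$
On $\Sigma$ it equals $k^2+\psi+z^2/(4k^2)$. Since $|z|\le R$ on $P$, every $\eta/2$-stationary point of $g$ on $P$ is $\eta$-stationary for $\psi$.

Apply Lemma 11 with $B=\Sigma$ and tolerance $\eta/2$, and define $M$ by
$$-\pi^\top M\pi=|A'\pi|^2+\gamma_0\,g(\pi).$$
Then $M$ has at most two positive eigenvalues, and every symmetric equilibrium solves the original instance. ∎
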